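\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{L\"uck Approximation and the Density of States of Random Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove L\"uck approximation for finite-range operators whose coefficients are arbitrary measurable local functions of independent random variables. As a consequence, the eigenvalue counting functions of any such self-adjoint operator converge uniformly in the energy along every Benjamini--Schramm convergent sequence of finite graphs, and in particular along every sofic approximation of a finitely generated group. We make no assumption of regularity, integrability or algebraicity on the coefficients. Convergence at the jumps of the integrated density of states was known for amenable geometries and for deterministic operators over sofic groups, while for general random operators over sofic groups only weak convergence was known. The main step is a bound, uniform over all graphs of bounded degree, on the number of singular values which are small but not zero.
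\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to show that the jumps of the integrated density of states of a random operator can be computed from finite approximations, without assuming amenability. Let $G$ be a graph whose vertices carry independent labels $x_v$, uniformly distributed in $[0,1)$. A \emph{local rule} $H$ assigns to these data a matrix $H_{G,x}$ indexed by the vertices. The entry $H_{G,x}(u,v)$ vanishes unless $v$ is within a fixed distance $R$ of $u$, and it is a measurable function of the labelled $R$-ball around $u$ (see Definition \ref{D:rule}). Examples are the Anderson model with any single-site law, quantum percolation, random hopping and random magnetic models, and finite-range alloy-type potentials.

Suppose that $H$ is Hermitian and that finite graphs $G_i$ with $n_i$ vertices converge in the sense of Benjamini--Schramm \cite{BS} to a random rooted graph $(G,o)$. Put
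\[N_i(E)=\frac1{n_i}\#\{\text{eigenvalues of $H_{G_i,x}$ in $(-\infty,E]$}\},\]
counting with multiplicity. When the degrees and the coefficients are bounded, the \emph{integrated density of states} is
\begin{equation}\label{E:ids}
N(E)=\EE\,\langle \chi_{(-\infty,E]}(H_{G,x})\delta_o,\delta_o\rangle,
\end{equation}
and the method of moments shows that $N_i(E)\to N(E)$ wherever $N$ is continuous. But $N$ often has jumps, and for percolation models these can be dense in the spectrum (see \cite{Ves}). A jump at $E$ means that $H_{G_i,x}$ has a positive proportion of its eigenvalues very near $E$. The problem is whether these eigenvalues are \emph{equal} to $E$, or equivalently whether $N_i\to N$ uniformly.

For amenable geometries the answer is positive, because a boundary has few vertices and so changes eigenvalue counts very little. See Lenz--Veseli\'c \cite{LV} and Schumacher--Schwarzenberger--Veseli\'c \cite{SSV}. Beyond the amenable case the known methods are arithmetic. L\"uck \cite{Luck} proved the convergence of normalized kernel dimensions for matrices over the integral group ring of a residually finite group, using the fact that the nonzero singular values of an integer matrix have product at least $1$. This was extended to algebraic coefficients by Dodziuk--Linnell--Mathai--Schick--Yates \cite{DLMSY} and to sofic groups by Elek--Szab\'o \cite{ES}. Thom \cite{Thom} obtained convergence at every real energy, and Ab\'ert--Thom--Vir\'ag \cite{ATV} did so for adjacency matrices of convergent graph sequences. Finally, Jaikin-Zapirain \cite{JZ} proved the approximation theorem for matrices over the complex group ring of a sofic group.

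The coefficients in these arithmetic results take only finitely many values, whereas a random operator usually has a continuum of possible coefficients. For random operators on sofic groups, Schumacher--Schwarzenberger \cite{SS} proved convergence at the continuity points of $N$. As far as we know, convergence at the jumps has remained open. We prove it for every local rule.

\begin{theorem}\label{T:ids}
Let $H$ be a Hermitian local rule, and let $G_i$ be finite graphs with $n_i\to\infty$ vertices which converge in the Benjamini--Schramm sense to a locally finite random rooted graph $(G,o)$. There is a distribution function $N$, depending only on $H$ and the law of $(G,o)$, with the following properties.

(i): We have
\[\lim_{i\to\infty}\EE\,\sup_{E\in\RR}|N_i(E)-N(E)|=0.\]

(ii): If $n_i/\log i\to\infty$, then $N_i\to N$ uniformly almost surely.

(iii): If the degrees and the coefficients of $H$ are bounded, then $N$ is given by \eqref{E:ids}.
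\end{theorem}

In particular L\"uck approximation holds over the Bernoulli crossed product of a sofic group, with arbitrary bounded cylinder functions as coefficients (see Corollary \ref{C:luck} and the remark after it). We also find that each rule has a single countable set of energies outside which its integrated density of states is continuous, whatever the limit graph is (Corollary \ref{C:jumps}).

Finite range cannot be weakened to rapid decay, even for deterministic operators on $\ZZ$. Indeed, let $f\ge0$ be a smooth function on the circle whose zero set has positive measure and contains no root of unity. Convolution with the Fourier coefficients of $f$ has a nonzero kernel on $\ell^2(\ZZ)$, and yet it induces an invertible operator on each $\ell^2(\ZZ/n\ZZ)$.

Theorem \ref{T:ids} follows from an estimate in which no limit graph appears. Write $\nu_\delta(M)$ for the number of singular values of a matrix $M$ in $(0,\delta]$. Let $\Phi$ be a finite set of Borel functions $[0,1)^q\to\CC$, where $q\ge1$. A square matrix $A(x)$ depending on variables $(x_v)_{v\in V}$ is a \emph{local matrix of type $(\Phi,d)$} if each entry is either $0$ or of the form $\varphi(x_{v_1},\dots,x_{v_q})$ with $\varphi\in\Phi$, each row and column has at most $d$ entries of the second kind, and each variable occurs in at most $d$ entries.

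\begin{theorem}\label{T:main}
For all $\Phi$, $d$ and $\eps>0$ there is a $\delta>0$ with the following property. If $A$ is an $n\times n$ local matrix of type $(\Phi,d)$ and the $x_v$ are independent and uniform in $[0,1)$, then
\[\EE\,\nu_\delta(A(x))\le\eps n.\]
\end{theorem}

Let us describe how the proof differs from earlier ones. A lower bound on the determinant, which is the basis of L\"uck's argument, is simply false here: the diagonal matrix with entries $e^{-1/x_v}$ has normalized log-determinant tending to $-\infty$. (Even for integer coefficients, where the bound does hold, determinants need not converge to the expected limit \cite{Kam}.) We show instead that a large minor becomes at least exponentially large, meaning at least $c^n$ for a constant $c>0$, \emph{after a small proportion of the variables has been changed}. Such a change has small rank and so barely affects $\nu_\delta$. Perturbations of small rank have been used to control determinants by Li \cite{Li} and Hayes \cite{Hayes}.

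To find the change, we couple $x$ with a labelling $y$ which takes finitely many values, and we pass between the two one variable at a time, refusing any step that makes the minor too small. Going from $x$ to $y$ shows that $A(y)$ has nearly as much rank as $A(x)$. Going back shows that $A(x)$ has nearly as many singular values bounded away from zero as $A(y)$. For polynomial coefficients the first step is a form of the Schwartz--Zippel lemma \cite{Sch,Zip}. Our coefficients are merely measurable, and what replaces the degree of a polynomial is the fact that a minor, as a function of one variable, lies in a vector space of bounded dimension determined by the neighbouring variables.

The coefficients of $A(y)$ are finitely many complex numbers about which we know nothing. We handle them with the following statement. Let $\cM(S,d)$ be the set of square matrices with entries in $S\cup\{0\}$ and at most $d$ nonzero entries in each row and column.

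\begin{theorem}\label{T:finite}
For every finite $S\subseteq\CC$, every $d$ and every $\eps>0$ there is a $\delta>0$ such that $\nu_\delta(M)\le\eps n$ for each $n\times n$ matrix $M\in\cM(S,d)$.
\end{theorem}

For matrices coming from a sofic approximation of a group this is Jaikin-Zapirain's theorem \cite{JZ}. We need it for arbitrary sparse matrices, so we give a complete proof. The idea of detecting eigenvalues through the dimension of a centralizer, on which Lemma \ref{L:pencil} rests, is his.

\section{Preliminaries}

\subsection{Notation and Singular Values}

Norms of vectors are Euclidean and norms of matrices are operator norms. For $\delta\ge0$ let $r_\delta(M)$ be the number of singular values of $M$ which exceed $\delta$. Thus $r_0(M)=\rank M$ and $\nu_\delta(M)=r_0(M)-r_\delta(M)$. If $M$ is $n\times n$, then $n-r_\delta(M)$ is the largest dimension of a subspace on which $\|Mu\|\le\delta\|u\|$. The quantity $r_\delta$ does not increase on passing to a submatrix, and
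\begin{equation}\label{E:rank}
|r_\delta(M)-r_\delta(M')|\le\rank(M-M').
\end{equation}
Every $M\in\cM(S,d)$ has $\|M\|\le d\max_{s\in S}|s|$. The empty minor is taken to be $1$.

\begin{lemma}\label{L:minor}
Let $M$ be an $n\times n$ matrix and let $0<\delta<1$.

(i): If $k=r_\delta(M)$, then some $k\times k$ minor of $M$ has modulus at least $(\delta/2)^n$.

(ii): Suppose $\|M\|\le B$ and some $k\times k$ minor has modulus at least $c^n$, where $0<c\le1\le B$. Then
\[r_\delta(M)\ge k-n\frac{\log(B/c)}{\log(1/\delta)}.\]
\end{lemma}

\begin{proof}
The $k\times k$ minors are the entries of $\Lambda^kM$. This matrix has size at most $2^n$, and its norm is the product of the $k$ largest singular values of $M$. In (i) the norm is at least $\delta^n$. In (ii), if $r_\delta(M)=k-j$ with $j>0$, the norm lies between $c^n$ and $B^n\delta^j$.
\end{proof}

\subsection{Local Rules and Local Matrices}

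Graphs are simple and locally finite, and their vertices and oriented edges may carry marks from a fixed finite set. We write $B_R(u)$ for the marked subgraph induced on the ball of radius $R$ around $u$. Benjamini--Schramm convergence of $G_i$ to $(G,o)$ means that, for each $R$, the rooted $R$-ball around a uniformly random vertex of $G_i$ converges in law to $B_R(o)$. A sofic approximation of a finitely generated group gives a sequence converging to the Cayley graph, the marks recording the generators.

\begin{definition}\label{D:rule}
A \emph{local rule of radius $R$} assigns numbers $H_{G,x}(u,v)\in\CC$ to each graph $G$, each labelling $x$ of its vertices by $[0,1)$, and each pair of vertices $u,v$. We require that $H_{G,x}(u,v)=0$ if $v\notin B_R(u)$, and that otherwise it depends only on the isomorphism class of the labelled ball $B_R(u)$ with its distinguished vertices $u,v$, in a way which is Borel in the labels. The rule is \emph{Hermitian} if all the matrices $H_{G,x}$ are.
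\end{definition}

One uniform variable generates countably many independent variables with any prescribed laws, so nothing is lost by using uniform labels. Independent edge variables can be produced by a local rule as well. Matrix-valued coefficients are covered by replacing each vertex with several marked copies.

Now let $A$ be an $n\times n$ local matrix of type $(\Phi,d)$. We discard the variables which do not occur, so that $|V|\le qdn$, and we set
\[m=qd,\qquad D=2^d.\]
For $v\in V$ let $\partial v$ be the set of the other variables which share an entry with $v$, listed in some order. Then $|\partial v|\le m$. Write the entries involving $v$ as $e_1(a,z),\dots,e_s(a,z)$, where $s\le d$, $a$ is the value of $x_v$ and $z\in[0,1)^{\partial v}$. Define
\[\psi_v(a,z)=\Big(\prod_{j\in T}e_j(a,z)\Big)_{T\subseteq\{1,\dots,s\}},\]
padded with zeros to a vector of $\CC^D$. It is never zero, because of the empty product. We shall use two facts.
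\begin{enumerate}
\item[(a)] The functions $\psi_v$ belong to a finite set $\Psi$ which depends only on $\Phi$ and $d$.
\item[(b)] If all variables but $x_v$ are fixed, then any minor of $A$ has the form $a\mapsto p(\psi_v(a,z))$ for a linear functional $p$ on $\CC^D$.
\end{enumerate}
The second holds because a determinant is an affine function of each of its entries.

\section{The Reduction to Finitely Many Coefficients}

In this section we reduce Theorem \ref{T:main} to Theorem \ref{T:finite}. We first introduce a quantity which bounds the chance that a minor becomes much smaller when one variable is resampled.

\begin{definition}
For $\psi\in\Psi$, $t\ge0$ and a probability measure $\mu$ on $[0,1)$, set
\[\gamma^\psi_t(a,z;\mu)=\sup_p\ \mu\{b:|p(\psi(b,z))|\le t\},\]
where $p$ runs over the linear functionals on $\CC^D$ with $p(\psi(a,z))=1$.
\end{definition}This is nondecreasing in $t$. Below, $\mu$ always depends in a Borel way on some parameters. The superlevel sets of $\gamma^\psi_t$ are then projections of Borel sets, so $\gamma_t^\psi$ is universally measurable. Let $I_\ell(a)$ be the dyadic interval of length $2^{-\ell}$ containing $a$, and let $u_I$ be the uniform probability measure on an interval $I$.

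\begin{lemma}\label{L:anti}
For each $\psi\in\Psi$,
\[\lim_{\ell\to\infty}\lim_{t\downarrow0}\iint\gamma_t^\psi(a,z;u_{I_\ell(a)})\,da\,dz=0.\]
\end{lemma}

\begin{proof}
By dominated convergence it is enough to fix $z$ and prove that the iterated limit of the integrand is $0$ for almost every $a$. Write $\psi(a)=\psi(a,z)$, and write $|E|$ for the Lebesgue measure of $E$.

Call $E\subseteq[0,1)$ \emph{pure} if there is a subspace $L\subseteq\CC^D$ with $\psi(E)\subseteq L$ such that $E\cap\psi^{-1}(L')$ is null for each proper subspace $L'$ of $L$. Every set $E'$ of positive measure has a pure subset of positive measure, namely $E'\cap\psi^{-1}(L)$ with $\dim L$ least possible. Hence almost all of $[0,1)$ is covered by countably many pure sets, and almost every $a$ is a density point of a pure set $E$ containing it. Fix such $a$, $E$ and $L$.

Let $\theta(s)$ be the supremum of $|\{b\in E:|p(\psi(b))|\le s\}|$ over the functionals $p$ on $L$ of norm $1$. We claim that $\theta(s)\to0$ as $s\to0$. If not, there are $s_k\to0$ and unit functionals $p_k\to p$ for which these sets have measure bounded below. The points lying in infinitely many of them form a set of positive measure on which $p\circ\psi=0$, and this contradicts purity.

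If $p(\psi(a))=1$, then $p|_L$ has norm at least $1/\|\psi(a)\|$. Therefore, with $I=I_\ell(a)$,
\[\gamma^\psi_t(a,z;u_I)\le\frac{|I\setminus E|}{|I|}+\frac{\theta(t\|\psi(a)\|)}{|I|}.\]
Let $t\to0$ and then $\ell\to\infty$.
\end{proof}

Next we replace a measure by a finite sample from it.

\begin{lemma}\label{L:sample}
Given $\eta>0$, the following holds for all $K\ge K_0(\eta,m,D)$. Let $\omega_1,\dots,\omega_K$ be random points of $[0,1)$ which, apart from a prescribed set of at most $m$ of them, are independent with law $\mu$. Let $\widehat\mu=\frac1K\sum_k\delta_{\omega_k}$. Then for all $\psi$ and all fixed $a,z$,
\[\EE\,\gamma_0^\psi(a,z;\widehat\mu)\le\gamma_0^\psi(a,z;\mu)+\eta.\]
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_0^\psi(a,z;\mu)$, and consider the vectors $\psi(\omega_k,z)$ with $k$ outside the prescribed set. Each of them lies with probability at most $\gamma$ in any given subspace which does not contain $\psi(a,z)$. Condition on at most $D$ of these vectors, and suppose that their span does not contain $\psi(a,z)$. By Hoeffding's inequality, the probability that the span contains more than $(\gamma+\eta/3)K$ of the others is at most $e^{-2K\eta^2/9}$.

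If $p(\psi(a,z))=1$, then the vectors annihilated by $p$ lie in such a span. So outside an event of probability at most $(K+1)^De^{-2K\eta^2/9}$ we have $\gamma_0^\psi(a,z;\widehat\mu)\le\gamma+\eta/3+(D+m)/K$.
\end{proof}

Given two labellings $a,b\in[0,1)^V$, a variable $v$ and $J\subseteq\partial v$, let $z^J(a,b)\in[0,1)^{\partial v}$ agree with $b$ on $J$ and with $a$ on $\partial v\setminus J$. Note that in the next lemma the minor is allowed to depend on the whole of the initial labelling, while the error term is a sum of local quantities.

\begin{lemma}[The Replacement Lemma]\label{L:replace}
Fix $a\in[0,1)^V$, a number $t\in[0,1]$, and a minor $\Delta$ of $A$ with $\Delta(a)\neq0$. Let $(b_v)_{v\in V}$ be independent, with $b_v$ of law $\mu_v$. Then there is a random labelling $c$ such that $\Delta(c)\ne0$, $|\Delta(c)|\ge t^{|V|}|\Delta(a)|$, and
\[\EE\,\rank(A(c)-A(b))\le d\sum_{v\in V}\sum_{J\subseteq\partial v}\EE\,\gamma_t^{\psi_v}(a_v,z^J(a,b);\mu_v).\]
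\end{lemma}

\begin{proof}
Start from $a$ and visit the variables in a fixed order. At $v$, replace $a_v$ by $b_v$ if the new value of $|\Delta|$ would be strictly larger than $t$ times the current one. Otherwise keep $a_v$, and say that $v$ is rejected. The final labelling $c$ satisfies the first two assertions.

Condition on the $b_u$ with $u$ earlier than $v$. The current labels on $\partial v$ are then a fixed point $z$, equal to $z^J(a,b)$ for some $J$. By (b), the ratio of the new value of $\Delta$ to the current one is $p(\psi_v(b_v,z))$ for a fixed functional $p$ with $p(\psi_v(a_v,z))=1$. Since $b_v$ still has law $\mu_v$, the conditional probability that $v$ is rejected is at most $\gamma_t^{\psi_v}(a_v,z;\mu_v)$. Thus the inner sum in the statement bounds the probability of rejecting $v$. Each rejected variable accounts for at most $d$ nonzero entries of $A(c)-A(b)$.
\end{proof}

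\begin{proposition}\label{P:reduction}
Theorem \ref{T:finite} implies Theorem \ref{T:main}.
\end{proposition}

\begin{proof}
Replace each $\varphi\in\Phi$ by $\varphi\chi_{\{|\varphi|\le C\}}$. If $C$ is large, depending on $\Phi,d,\eps$, this changes at most $\eps n$ entries of $A(x)$ in expectation, and so by \eqref{E:rank} it changes $\EE\nu_\delta(A(x))$ by at most $2\eps n$. We may therefore assume that $\Phi$ consists of bounded functions. Fix $B\ge1$, depending only on $\Phi$ and $d$, which bounds the norm of $A$ at every labelling.

Choose $\eta>0$ with $3\cdot2^mqd^2\eta\le\eps$. By Lemma \ref{L:anti} there are $\ell$ and $t\in(0,1)$ such that, writing $I(a)=I_\ell(a)$,
\begin{equation}\label{E:choice}
\iint\gamma_t^\psi(a,z;u_{I(a)})\,da\,dz\le\eta\qquad\text{for all }\psi\in\Psi.
\end{equation}
Choose $K\ge K_0(\eta,m,D)$ with $(m+1)^2/K\le\eta$. None of these choices depends on $A$.

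For each dyadic interval $I$ of length $2^{-\ell}$, let $\omega_{I,1},\dots,\omega_{I,K}$ be uniform in $I$, with empirical measure $\widehat\mu_I$. For each $v\in V$ let $\kappa_v$ be uniform in $\{1,\dots,K\}$. Take all these variables independent of each other and of $x$, and define
\[y_v=\omega_{I(x_v),\kappa_v}.\]
Thus $I(y_v)=I(x_v)$, and we call this interval $I_v$. Let $\mathcal D_v$ be the event that the $\kappa_u$, for $u\in\{v\}\cup\partial v$, are distinct. It has probability at least $1-\eta$. Given $\kappa$ in $\mathcal D_v$, any tuple obtained by selecting one of $x_u,y_u$ for each $u\in\{v\}\cup\partial v$ consists of independent uniform variables.

\emph{From $x$ to $y$.} Condition on $x$ and $\omega$. The $y_v$ are then independent with laws $\widehat\mu_{I_v}$. Apply the Replacement Lemma with $a=x$, $b=y$, threshold $0$, and a nonzero minor of $A(x)$ of size $\rank A(x)$. Averaging over $x$ and $\omega$ gives
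\[\EE\rank A(x)\le\EE\rank A(y)+d\sum_v\sum_J\EE\,\gamma_0^{\psi_v}(x_v,z^J(x,y);\widehat\mu_{I_v}).\]
To estimate one term, fix $\kappa$ in $\mathcal D_v$ and condition on $x$ and $z^J(x,y)$. The points $\omega_{I_v,k}$ with $k\notin\{\kappa_u:u\in\partial v\}$ are still independent and uniform in $I_v$. By Lemma \ref{L:sample} and \eqref{E:choice}, the expectation given $\kappa$ is at most $2\eta$. Each term is therefore at most $3\eta$, and
\begin{equation}\label{E:forward}
\EE\rank A(x)\le\EE\rank A(y)+\eps n.
\end{equation}

\emph{The matrix $A(y)$.} Let $S(\omega)$ be the finite set of values taken by the functions in $\Phi$ on tuples of sample points. Then $A(y)\in\cM(S(\omega),d)$. The supremum of $\nu_{\delta_0}(M)/\mathrm{size}(M)$ over $M\in\cM(S(\omega),d)$ is a countable supremum of Borel functions of $\omega$. It is at most $1$, and by Theorem \ref{T:finite} it tends to $0$ with $\delta_0$, for every $\omega$. So there is $\delta_0\in(0,1)$, independent of $A$, with
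\begin{equation}\label{E:middle}
\EE\,\nu_{\delta_0}(A(y))\le\eps n.
\end{equation}

\emph{From $y$ to $x$.} Now condition on $\omega$, $\kappa$ and the intervals $(I_v)_{v\in V}$. This fixes $y$, and the $x_v$ are independent with laws $u_{I_v}$. By Lemma \ref{L:minor}(i) there is a minor $\Delta$ of size $r_{\delta_0}(A(y))$ with $|\Delta(y)|\ge(\delta_0/2)^n$. The Replacement Lemma, with $a=y$, $b=x$ and threshold $t$, gives a labelling $c$ with
\[|\Delta(c)|\ge(t^{qd}\delta_0/2)^n.\]
After averaging, each term $\EE\,\gamma_t^{\psi_v}(y_v,z^J(y,x);u_{I(y_v)})$ is at most $2\eta$, by \eqref{E:choice} and the property of $\mathcal D_v$. Hence $\EE\rank(A(c)-A(x))\le\eps n$. Choose $\delta\in(0,1)$ so small that
\[\log\frac{2B}{t^{qd}\delta_0}\le\eps\log\frac1\delta.\]
Lemma \ref{L:minor}(ii) gives $r_\delta(A(c))\ge r_{\delta_0}(A(y))-\eps n$, and then \eqref{E:rank} gives
\begin{equation}\label{E:back}
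\EE\,r_\delta(A(x))\ge\EE\,r_{\delta_0}(A(y))-2\eps n.
\end{equation}

Subtracting \eqref{E:back} from \eqref{E:forward} and using \eqref{E:middle}, we obtain $\EE\,\nu_\delta(A(x))\le4\eps n$. Since $\delta$ depends only on $\Phi$, $d$ and $\eps$, this proves the proposition.
\end{proof}

\section{Small Singular Values and Complex Coefficients}

We now prove Theorem \ref{T:finite}. Call a subfield $F\subseteq\CC$ \emph{tame} if the conclusion of that theorem holds for all finite $S\subseteq F$ and all $d,\eps$. We must show that finitely generated fields are tame, and we adjoin one generator at a time.

\subsection{Algebraic Coefficients}

The arguments here are the familiar ones of \cite{Luck} and \cite{DLMSY}.

\begin{lemma}\label{L:alg}
The field $\QQ$ is tame. If $F$ is tame and $\lambda\in\CC$ is algebraic over $F$, then $F(\lambda)$ is tame.
\end{lemma}

\begin{proof}
For $\QQ$ we may clear denominators and assume $S\subseteq\ZZ$. A nonzero minor of $M$ of size $\rank M$ then has modulus at least $1$, and Lemma \ref{L:minor}(ii) applies.

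Now let $S\subseteq F[\lambda]$. Writing each element of $S$ as a fixed polynomial in $\lambda$, we write $M\in\cM(S,d)$ as $M(\lambda)$, where $M(z)=\sum_jM_jz^j$ and $M_j\in\cM(S',d)$ for a fixed finite $S'\subseteq F$. Let $T$ be the companion matrix of the minimal polynomial of $\lambda$. The matrix $\widehat M=\sum_jM_j\otimes T^j$ lies in a fixed class $\cM(S'',d'')$ with $S''\subseteq F$. Diagonalizing $T$ shows that $\widehat M$ is similar to the direct sum of the $M(\lambda')$ over the conjugates $\lambda'$ of $\lambda$. The similarity has a condition number $C$ which does not depend on $M$, so it preserves rank and changes each singular value by a factor of at most $C$. Hence $\nu_\delta(M)\le\nu_{C\delta}(\widehat M)$.
\end{proof}

\subsection{Transcendental Coefficients}

We first observe that an eigenvalue of large multiplicity has bounded degree and height.

\begin{lemma}\label{L:northcott}
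Let $F\subseteq\CC$ be a finitely generated field, let $S\subseteq F$ be finite, and fix $d$ and $\eps>0$. There is a finite set $\Sigma\subseteq\CC$ of numbers algebraic over $F$ with the following property. If $Y,C\in\cM(S,d)$ are $n\times n$ and $Y$ is invertible, then every eigenvalue of $Y^{-1}C$ of algebraic multiplicity at least $\eps n$ lies in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\tau=(\tau_1,\dots,\tau_s)$ be a transcendence basis of $F$ over $\QQ$, and let $\rho\colon F\to M_e(\QQ(\tau))$ be the regular representation. Choose a nonzero $b\in\ZZ[\tau]$ such that the matrices in $b\rho(S)$ have entries in $\ZZ[\tau]$. Applying $\rho$ entrywise, set
\[P=\det(z\,b\rho(Y)-b\rho(C))\in\ZZ[\tau,z].\]
This is $b^{en}$ times the product of the conjugates of $\det(zY-C)$ over $\QQ(\tau)$. So $P\neq0$, and an eigenvalue $\mu$ as in the statement is a root of $P$ of multiplicity at least $\eps n$. Let $P_\mu\in\ZZ[\tau,z]$ be irreducible with $P_\mu(\tau,\mu)=0$. By Gauss's lemma, $P_\mu^{\lceil\eps n\rceil}$ divides $P$ in $\ZZ[\tau,z]$.

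Regard $\tau$ and $z$ as indeterminates. For some $c\ge1$ depending only on $F,S,d$, the polynomial $P$ has total degree at most $cn$ and modulus at most $c^n$ on the unit torus. Its Mahler measure is thus at most $c^n$. Mahler measure is multiplicative, and is at least $1$ on nonzero integer polynomials. Therefore $P_\mu$ has degree at most $c/\eps$ and Mahler measure at most $c^{1/\eps}$. Only finitely many integer polynomials in $s+1$ variables satisfy these two bounds (see \cite[Section 1.6]{BG}).
\end{proof}

The next lemma is the heart of the section. Approximate eigenvectors with a transcendental eigenvalue produce approximate solutions of a commutation equation defined over $F$, and we show that these stay away from most of the exact solutions.

\begin{lemma}\label{L:pencil}
Let $F$ be finitely generated and tame, and let $\lambda\in\CC$ be transcendental over $F$. For every finite $S\subseteq F$, every $d$ and every $\eps>0$ there is a $\delta>0$ such that
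\[n-r_\delta(Y-\lambda C)\le2\sqrt\eps\,n\]
whenever $Y,C\in\cM(S,d)$ are $n\times n$ and $Y$ is invertible.
\end{lemma}

\begin{proof}
All constants below are independent of $n$, $Y$ and $C$. Put $X=Y^{-1}C$ and $L=Y-\lambda C$, and let $B$ be a bound for $\|L\|$ and $\|C\|$. Consider the $n^2\times n^2$ matrix
\[W=Y\otimes C-C\otimes Y=L\otimes C-C\otimes L=(Y\otimes Y)(1\otimes X-X\otimes1).\]
The first expression shows that $W$ lies in a fixed class $\cM(S',d')$ with $S'\subseteq F$. Let $Z=\ker W$. With $\Sigma$ as in Lemma \ref{L:northcott}, set
\[Q(z)=\prod_{\mu\in\Sigma}(z-\mu)^{\lceil1/\eps\rceil}.\]
Since $\lambda$ is transcendental over $F$, we have $Q(1/\lambda)\ne0$.

We claim that $Z_1=Z\cap\ker(Q(X)\otimes1)$ has codimension at most $2\eps n^2$ in $Z$. Decompose $\CC^n=\bigoplus_\alpha J_\alpha$ into Jordan blocks of $X$. By the third expression for $W$, the space $Z$ is the direct sum of the spaces $Z_{\alpha\beta}=Z\cap(J_\alpha\otimes J_\beta)$. The space $Z_{\alpha\beta}$ is zero if the two blocks have different eigenvalues, and has dimension $\min(\dim J_\alpha,\dim J_\beta)$ otherwise. Now $Q(X)$ vanishes on $J_\alpha$ unless $\dim J_\alpha>1/\eps$ or the eigenvalue of $J_\alpha$ has multiplicity less than $\eps n$. There are at most $\eps n$ blocks of the first kind, and each has $\sum_\beta\dim Z_{\alpha\beta}\le n$. There are at most $n$ blocks of the second kind, and each has $\sum_\beta\dim Z_{\alpha\beta}\le\eps n$. This proves the claim.

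Write $Q(z)=Q(1/\lambda)+Q_1(z)(1-\lambda z)$, so that
\begin{equation}\label{E:bezout}
Q(X)=Q(1/\lambda)+Q_1(X)Y^{-1}L.
\end{equation}
Since $F$ is tame and $Y$ is invertible, for each $\eps'>0$ the matrix $Y^{-1}$ is the sum of a matrix of bounded norm and a matrix of rank at most $\eps'n$. As $Q_1(X)Y^{-1}$ is a fixed noncommutative polynomial in $Y^{-1}$ and $C$, we may write
\[Q_1(X)Y^{-1}=T+T',\qquad\|T\|\le B',\quad\rank T'\le\eps n,\]
for some constant $B'$. The space $Z_2=Z_1\cap\ker(T'L\otimes1)$ has codimension at most $3\eps n^2$ in $Z$. By \eqref{E:bezout}, with $B''=B'/|Q(1/\lambda)|$ we have
\begin{equation}\label{E:lower}
\|\zeta\|\le B''\|(L\otimes1)\zeta\|\qquad\text{for all }\zeta\in Z_2.
\end{equation}

Suppose that $B''\delta\le1/2$, and let $U$ be a subspace of dimension $k=n-r_\delta(L)$ on which $\|Lu\|\le\delta\|u\|$. For $w\in U\otimes U$ we have $\|(L\otimes1)w\|\le\delta\|w\|$ and, by the second expression for $W$, $\|Ww\|\le2B\delta\|w\|$. If also $\zeta\in Z_2$, then \eqref{E:lower} gives
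\[\|w\|\le\|\zeta+w\|+\|\zeta\|\le(1+B''B)\|\zeta+w\|+B''\delta\|w\|,\]
and hence $\|w\|\le2(1+B''B)\|\zeta+w\|$. So the sum $Z_2+(U\otimes U)$ is direct, and the restriction of $W$ to it has norm at most $\delta'=4B(1+B''B)\delta$. It follows that
\[\nu_{\delta'}(W)\ge\dim Z_2+k^2-\dim Z\ge k^2-3\eps n^2.\]
Since $F$ is tame, the left side is at most $\eps n^2$ when $\delta$ is small. Then $k\le2\sqrt\eps\,n$.
\end{proof}

\begin{lemma}\label{L:trans}
If $F$ is finitely generated and tame and $\lambda\in\CC$ is transcendental over $F$, then $F(\lambda)$ is tame.
\end{lemma}

\begin{proof}
After clearing denominators we must treat the matrices $M(\lambda)$, where $M(z)=\sum_{j=0}^hM_jz^j$ is $n\times n$, the $M_j$ lie in $\cM(S,d)$ with $S\subseteq F$, and $h\ge1$, $S$, $d$ are fixed. Fix $\eps>0$.

Let $r=\rank M(\lambda)$, and choose an $r\times r$ minor of $M(z)$ which is not identically zero. It has degree at most $hn$, and at any point $z_0$ it vanishes to order at least $r-\rank M(z_0)$. So there is an integer $1\le z_0\le\lceil h/\eps\rceil$ with $k=\rank M(z_0)\ge r-\eps n$. Choose a $k\times k$ submatrix $P(z)=\sum_{j=0}^hP_jz^j$ of $M(z+z_0)$ with $P_0$ invertible, and put $\lambda'=\lambda-z_0$. Then
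\begin{equation}\label{E:sub}
\nu_\delta(M(\lambda))\le\eps n+k-r_\delta(P(\lambda')).
\end{equation}

Define matrices on $(\CC^k)^h$ by
\begin{align*}
Y(u_1,\dots,u_h)&=(P_0u_1,u_2,\dots,u_h),\\
C(u_1,\dots,u_h)&=\Big(-\sum_{j=1}^hP_ju_j,\ u_1,\dots,u_{h-1}\Big).
\end{align*}
They lie in a fixed class $\cM(S',d')$ with $S'\subseteq F$, and $Y$ is invertible. Moreover $Y-\lambda'C$ sends $(u,\lambda'u,\dots,\lambda'^{\,h-1}u)$ to $(P(\lambda')u,0,\dots,0)$. Thus
\[k-r_\delta(P(\lambda'))\le hk-r_\delta(Y-\lambda'C).\]
There are finitely many possibilities for $\lambda'$, all transcendental over $F$. By Lemma \ref{L:pencil} the right side is at most $\eps n$ for some $\delta>0$ independent of $M$, and \eqref{E:sub} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:finite} and \ref{T:main}]
Lemmas \ref{L:alg} and \ref{L:trans} show by induction that $\QQ(S)$ is tame for every finite $S\subseteq\CC$. This is Theorem \ref{T:finite}, and Theorem \ref{T:main} follows by Proposition \ref{P:reduction}.
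\end{proof}

\section{Applications}

\subsection{Uniform Convergence of the Density of States}

We write $\|\cdot\|_\infty$ for the supremum norm on functions of the energy. Recall that a Hermitian perturbation of rank $k$ changes the number of eigenvalues in any half-line by at most $k$.

\begin{proof}[Proof of Theorem \ref{T:ids}]
Let $R$ be the radius of $H$, and fix an integer $B\ge1$. Call a vertex $u$ \emph{good} if all vertices of $B_R(u)$ have degree at most $B$ and $|H_{G,x}(u,v)|\le B$ for all $v$. Let $H^B$ be obtained from $H$ by replacing with zero the rows and columns of the vertices which are not good. This is a Hermitian local rule whose norm is bounded uniformly over all graphs and labellings. Moreover, for each $E\in\RR$ the matrices $H^B_{G_i,x}-E$ are local matrices of a type $(\Phi,d)$ which does not depend on $i$. Indeed, the entries which are not constant only involve balls of bounded degree. There are finitely many such marked balls, and each vertex belongs to boundedly many of them.

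Let $\mu_i$ be the normalized eigenvalue counting measure of $H^B_{G_i,x}$, and let $\mu$ be the expected spectral measure of $H^B_{G,x}$ at $\delta_o$. Write $N_i^B$ and $N^B$ for their distribution functions. Each moment of $\EE\mu_i$ is the average over the vertices of a bounded function of a ball of fixed radius. Hence $\EE\mu_i\to\mu$ weakly.

Fix $E$ and $\eps>0$. The singular values of $H^B_{G_i,x}-E$ are the distances from $E$ to the eigenvalues. So Theorem \ref{T:main} gives a $\delta>0$ for which
\[\mu(\{E\})\le\mu((E-\delta,E+\delta))\le\liminf_i\EE\mu_i((E-\delta,E+\delta))\le\liminf_i\EE\mu_i(\{E\})+\eps.\]
Together with weak convergence, this shows that $\liminf_i\EE\mu_i(I)\ge\mu(I)$ for each of the three sets $I=(-\infty,E)$, $\{E\}$, $(E,\infty)$. Since these sets partition $\RR$, we get $\EE\mu_i(I)\to\mu(I)$ for each of them.

Changing one label changes at most $d$ entries, and so changes $\mu_i(I)$ by at most $2d/n_i$. McDiarmid's inequality \cite{McD} gives
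\[\mathbb P\big(|\mu_i(I)-\EE\mu_i(I)|>s\big)\le2\exp\big(-s^2n_i/(2d^2)\big).\]
Thus $\mu_i(I)\to\mu(I)$ in $L^1$, and almost surely if $n_i/\log i\to\infty$. Now choose finitely many energies such that each complementary open interval has $\mu$-measure at most $\eps$. By monotonicity, $\|N_i^B-N^B\|_\infty$ is at most $\eps$ plus the largest discrepancy between the values or the left limits of the two functions at these energies. Therefore $\|N_i^B-N^B\|_\infty\to0$ in the same two senses.

It remains to remove the truncation. Let $\beta_i(B)$ be the proportion of vertices of $G_i$ which are not good, and let $\beta(B)$ be the probability that $o$ is not good. Then $\|N_i-N_i^B\|_\infty\le2\beta_i(B)$. Each label affects the goodness of boundedly many vertices, so by local convergence and McDiarmid's inequality $\beta_i(B)\to\beta(B)$, again in the same two senses. It follows that
\[\|N^B-N^{B'}\|_\infty\le2\beta(B)+2\beta(B').\]
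Since $\beta(B)\to0$, the functions $N^B$ converge uniformly to a distribution function $N$, and (i) and (ii) follow from the triangle inequality. In the situation of (iii) we have $H^B=H$ for all large $B$.
\end{proof}

\subsection{Kernels and Jumps}

\begin{cor}\label{C:luck}
Let $A$ be a local rule with bounded coefficients, not necessarily Hermitian. Let $G_i\to(G,o)$ be as in Theorem \ref{T:ids}, with uniformly bounded degrees. Then
\[\frac{\dim\ker A_{G_i,x}}{n_i}\longrightarrow\EE\,\langle\Proj_{\ker A_{G,x}}\delta_o,\delta_o\rangle\]
in $L^1$, and almost surely if $n_i/\log i\to\infty$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:ids} to the Hermitian local rule $A^*A$ at the energy $0$.
\end{proof}

When $G$ is the Cayley graph of a group $\Gamma$, the limit is the von Neumann dimension of $\ker A$ over $L^\infty([0,1)^\Gamma)\rtimes\Gamma$. Rules which ignore the labels are the elements of $\CC(\Gamma)$, and for them the corollary is the theorem of \cite{JZ}.

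On amenable graphs, a jump of $N$ comes from finitely supported eigenfunctions (see \cite{LV}). In general we have the following substitute.

\begin{cor}\label{C:jumps}
For a Hermitian local rule $H$, let $\mathcal E(H)$ be the set of real numbers which are, with positive probability, an eigenvalue of $H$ on some finite graph. Then $\mathcal E(H)$ is countable, and every function $N$ arising from $H$ in Theorem \ref{T:ids} is continuous outside $\mathcal E(H)$.
\end{cor}

\begin{proof}
There are countably many finite marked graphs, and the expected eigenvalue counting measure of each has countably many atoms. If $N$ jumps at $E$, then by uniform convergence so does $\EE N_i$ for all large $i$.
\end{proof}

We close with a purely combinatorial consequence. A \emph{hyperforest} in a $3$-uniform hypergraph is a set of hyperedges whose incidence graph has no cycle.

\begin{cor}
Suppose that the incidence graphs of a sequence of $3$-uniform hypergraphs, with their two sides marked, have $n_i\to\infty$ vertices and converge in the Benjamini--Schramm sense. If $h_i$ is the largest size of a hyperforest in the $i$-th hypergraph, then $h_i/n_i$ converges, and its limit depends only on the limit graph.
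\end{cor}

\begin{proof}
A set of hyperedges $e=\{u,v,w\}$ is a hyperforest exactly when the corresponding pairs of vectors $\delta_u-\delta_v,\delta_u-\delta_w$ are jointly linearly independent. By Lov\'asz's formula for linear matroid parity \cite{Lov}, $2h_i$ is the rank of the skew-symmetric matrix
\[\sum_{e=\{u,v,w\}}x_e\,(\delta_u-\delta_v)\wedge(\delta_u-\delta_w)\]
for generic values of the $x_e$, and hence almost surely. Order the vertices of each hyperedge by their labels, omitting the term in the null event of a tie. Then $\sqrt{-1}$ times this matrix, extended by zero, is a Hermitian local rule on the incidence graph. Apply Theorem \ref{T:ids} to the jump at $0$.
\end{proof}

\section{Remaining Questions}

No rate in Theorem \ref{T:main} can hold for all $\Phi$, as diagonal matrices show. For integer matrices L\"uck's argument gives $\nu_\delta(M)\le Cn/\log(1/\delta)$, and we do not know how far this extends.

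\begin{question}
Suppose that the functions in $\Phi$ are real analytic near $[0,1]^q$. Under what conditions is $\EE\,\nu_\delta(A(x))/n$ bounded by a negative power of $\log(1/\delta)$?
\end{question}

The Replacement Lemma uses the independence of the labels in an essential way.

\begin{question}
Does Theorem \ref{T:main} hold when the labels are drawn from a Gibbs measure with a bounded finite-range interaction?
\end{question}

\begin{thebibliography}{99}

\bibitem{ATV} M.~Ab\'ert, A.~Thom and B.~Vir\'ag, \emph{Benjamini--Schramm convergence and pointwise convergence of the spectral measure}, preprint.

\bibitem{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001).

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{DLMSY} J.~Dodziuk, P.~Linnell, V.~Mathai, T.~Schick and S.~Yates, \emph{Approximating $L^2$-invariants and the Atiyah conjecture}, Comm. Pure Appl. Math. \textbf{56} (2003).

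\bibitem{ES} G.~Elek and E.~Szab\'o, \emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. \textbf{332} (2005).

\bibitem{Hayes} B.~Hayes, \emph{Fuglede--Kadison determinants and sofic entropy}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem{JZ} A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{Kam} H.~Kammeyer, \emph{A counterexample to the determinant approximation conjecture}, arXiv:2609.15567.

\bibitem{LV} D.~Lenz and I.~Veseli\'c, \emph{Hamiltonians on discrete structures: jumps of the integrated density of states and uniform convergence}, Math. Z. \textbf{263} (2009).

\bibitem{Li} H.~Li, \emph{Compact group automorphisms, addition formulas and Fuglede--Kadison determinants}, Ann. of Math. \textbf{176} (2012).

\bibitem{Lov} L.~Lov\'asz, \emph{On determinants, matchings, and random algorithms}, in Fundamentals of Computation Theory, Akademie-Verlag, 1979.

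\bibitem{Luck} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994).

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics, Cambridge University Press, 1989.

\bibitem{SS} C.~Schumacher and F.~Schwarzenberger, \emph{Approximation of the integrated density of states on sofic groups}, Ann. Henri Poincar\'e \textbf{16} (2015).

\bibitem{SSV} C.~Schumacher, F.~Schwarzenberger and I.~Veseli\'c, \emph{Glivenko--Cantelli theory, Ornstein--Weiss quasi-tilings, and uniform ergodic theorems for distribution-valued fields over amenable groups}, Ann. Appl. Probab. \textbf{28} (2018).

\bibitem{Sch} J.~T.~Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980).

\bibitem{Thom} A.~Thom, \emph{Sofic groups and Diophantine approximation}, Comm. Pure Appl. Math. \textbf{61} (2008).

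\bibitem{Ves} I.~Veseli\'c, \emph{Spectral analysis of percolation Hamiltonians}, Math. Ann. \textbf{331} (2005).

\bibitem{Zip} R.~Zippel, \emph{Probabilistic algorithms for sparse polynomials}, in Symbolic and Algebraic Computation, Lecture Notes in Comput. Sci. \textbf{72}, Springer, 1979.

\end{thebibliography}

\end{document}
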